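\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\syl}[2]{{\rm Syl}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\Oh}[2]{{\bf O}^{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\SL}[1]{{\rm SL}_2(#1)}
\newcommand{\PSL}[1]{{\rm PSL}_2(#1)}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\NN}[1]{\mathcal{N}_{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Odd cycles and the character degree graph]{On odd cycles in the complement of the character degree graph}
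\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character degree graph of a finite group has as vertices the primes that divide some irreducible character degree, and two primes are joined when their product divides such a degree. Akhlaghi, Casolo, Dolfi, Pacifici and Sanus determined the groups for which the complement of this graph contains an odd cycle. We give a shorter proof of their theorem. Its starting point is that the derived subgroups of $\Oh{p'}G$ and $\Oh{q'}G$ are nested whenever $p$ and $q$ are non-adjacent. The solvable case and the case of triangles are obtained along the way, and no classification of linear groups is required.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the irreducible complex characters of a finite group $G$ say a good deal about its normal structure. The basic instance is the Ito--Michler Theorem: a prime $p$ divides none of these degrees exactly when a Sylow $p$-subgroup of $G$ is abelian and normal. The corresponding information on pairs of primes is recorded by the \emph{character degree graph} $\Delta(G)$. Its vertices are the primes dividing some irreducible character degree, and distinct vertices $p$, $q$ are joined if $pq$ divides such a degree (see \cite{Lew} for a survey). We are concerned with the complement graph $\cD(G)$.

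For solvable $G$, P\'alfy \cite{P} proved that $\cD(G)$ has no triangles, and Akhlaghi, Casolo, Dolfi, Khedri and Pacifici \cite{ACDKP} proved that it has no odd cycles at all. The finite groups for which $\cD(G)$ has a triangle were found by Dolfi, Khedri and Pacifici \cite{DKP}. All these results are contained in the following theorem of Akhlaghi, Casolo, Dolfi, Pacifici and Sanus \cite{ACDPS}.

\begin{ThmA}
Let $G$ be a finite group, and let $\pi$ be a set of vertices of $\Delta(G)$ with $|\pi|>1$ odd. Then $\pi$ is the vertex set of a cycle in $\cD(G)$ if and only if $\Oh{\pi'}G=S\times A$, where $A$ is abelian, $S$ is isomorphic to $\SL{u^\alpha}$ or $\PSL{u^\alpha}$ for some prime $u\in\pi$ and some $\alpha\geq 1$, and the primes in $\pi\setminus\{u\}$ are alternately odd divisors of $u^\alpha+1$ and of $u^\alpha-1$.
\end{ThmA}

(Here $\Oh{\pi'}G$ is the subgroup generated by the $\pi$-elements of $G$.) The proof in \cite{ACDPS} reduces a minimal counterexample to two configurations of the Fitting subgroup. To exclude them, it uses the main theorem of \cite{DKP}, Casolo's theorem on linear groups with $q'$-orbits \cite{C} together with its extensions in \cite{DKP}, and an examination of the subgroups of ${\rm GL}_6(2)$. The purpose of this paper is to prove Theorem~A without any of these, and without assuming the solvable case.

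We attach to each vertex $p$ the normal subgroup $R_p=\Oh{p'}G'$. If $\{p,q\}$ is an edge of $\cD(G)$, then one of $R_p$, $R_q$ contains the other. This orients every edge that does not come from an almost simple quotient of $G$ (Section~4). Two lemmas on module actions (Section~3) then show that the oriented edges of a cycle come in pairs, and that an odd cycle lies entirely in an almost simple quotient (Section~5). Clifford theory completes the proof in Section~6.

Several ingredients are taken from earlier work. Condition $\NN q$, its counting formula and its study by primitive prime divisors come from \cite{C,DKP,ACDPS}. Our Lemmas~\ref{linear}, \ref{ends} and~\ref{invariant} are variants of Proposition~3.2, Lemmas~3.3--3.4 and Lemma~6.2 of \cite{ACDPS}, and are proved here in full. The Clifford-theoretic argument in Lemma~\ref{top} is standard in these papers, and the inequality in its part~(c) occurs at the end of \cite{ACDKP}. Cutting a cycle into paths that belong to almost simple quotients is an idea of \cite[Lemma~5.1]{ACDPS}. Orienting the complement graph is a device known from the analogous problem on class sizes (see \cite{DPSS}).

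The classification of finite simple groups enters through the Ito--Michler Theorem, the Schreier conjecture, and the two propositions of Section~2. All of these are also quoted as known results in \cite{ACDPS}.

\section{Preliminaries}

All groups are finite, and $n_q(H)$ is the number of Sylow $q$-subgroups of $H$. From now on, the words \emph{edge} and \emph{neighbour} refer to the complement graph. If $\{p,q\}$ is an edge of $\cD(G)$, then $pq$ divides no irreducible character degree of a quotient of a normal subgroup of $G$. For $N\nor G$ and $\theta\in\irr N$, a \emph{degree over $\theta$} is the degree of a character in $\irr{G\mid\theta}$. For an abelian group $M$ we write $\widehat M=\irr M$.

We use Clifford theory and coprime action as in \cite{Is}, and the standard facts on $\PSL f$ and $\SL f$: Dickson's list of subgroups \cite[II.8.27]{Hu}, the Schur multiplier \cite[V.25.7]{Hu}, the automorphisms, and the character tables \cite[\S38]{Dor}. We also need two known results on non-abelian chief factors.

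\begin{proposition}[{\cite[Proposition 2.10]{DKP}}]\label{chief}
Let $M$ be a non-abelian minimal normal subgroup of $G$, and set $C=\cent GM$.
\begin{enumeratei}
\item For each prime $q$ dividing $|G/C|$, there is $\theta\in\irr M$ such that $q$ divides every degree over $\theta$.
\item If $\cD(G/C)$ has an edge, then $M$ is simple.
\end{enumeratei}
\end{proposition}

\begin{proposition}[\cite{W}, {\cite[Proposition 2.8]{DKP}}]\label{simple}
Let $Y$ be an almost simple group with socle $L$, and suppose that $\cD(Y)$ has an edge. Then one of the following holds.
\begin{enumeratei}
\item $L\simeq\PSL f$, where $f\geq4$ is a power of a prime $u$ and $f\neq5$. Every edge of $\cD(Y)$ either contains $u$, or joins an odd divisor of $f-1$ to an odd divisor of $f+1$.
\item Every edge of $\cD(Y)$ has exactly one end in a set $\rho$. Here either $\rho=\{u\}$ and $L$ has non-abelian Sylow $u$-subgroups, or $(L,\rho)$ is one of
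\[(M_{11},\{3\}),\qquad (M_{23},\{23\}),\qquad (J_1,\{2,3,5\}).\]
\end{enumeratei}
\end{proposition}

For $Y=L$, this is read off from White's list \cite{W}. Apart from $\PSL f$ and the three sporadic groups, the only simple groups with an edge are $A_8\simeq{\rm PSL}_4(2)$, the Suzuki groups, and some groups ${\rm PSL}_3$ and ${\rm PSU}_3$; in these, every edge contains the defining characteristic. Any further edge of $\cD(Y)$ has an end not dividing $|L|$. By \cite[Proposition~2.8]{DKP}, $L$ is then of Lie type and the other end is its characteristic.

\section{Two lemmas on condition $\NN q$}

Let $r$ be a prime, and let $H$ act faithfully on an abelian $r$-group $V$, written additively in this section. The pair $(H,V)$ satisfies $\NN q$ if the prime $q$ divides $|H|$ and, for each $v\neq0$, some Sylow $q$-subgroup of $H$ is a normal subgroup of $\cent Hv$. This condition passes to normal subgroups of order divisible by $q$. It implies that each $v\ne0$ is fixed by exactly one $Q\in\syl qH$. Setting $c=|\cent VQ|$, we see that $c-1$ divides $|V|-1$, so $|V|=c^k$ with $k\geq2$, and
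\begin{equation}\label{count}
n_q(H)=\frac{|V|-1}{c-1}=1+c+\cdots+c^{k-1}.
\end{equation}

\begin{lemma}\label{linear}
Let $(H,V)$ satisfy $\NN q$, where $|V|=r^a$ and $q\neq r$. Then $H$ has a subgroup $T$ whose order $t$ is a primitive prime divisor of $r^a-1$. With $F=\oh{t'}H$, the following hold.
\begin{enumeratei}
\item $V$ is an irreducible ${\rm GF}(r)T$-module, $\cent HT$ is cyclic, and $T$ lies in every normal subgroup of $H$ of order divisible by $t$.
\item If $(H,V)$ satisfies $\NN s$, where possibly $s=r$, then $t\mid n_s(H)$ and $s\nmid|F|$.
\item $F\leq\cent HT$. In particular, $F$ is cyclic.
\item Either $H$ is metacyclic or $H/F$ is almost simple.
\end{enumeratei}
\end{lemma}

\begin{proof}
As $n_q(H)\equiv1\pmod q$ and $q\nmid c$, we have $a\geq k\geq3$ in \eqref{count}. If $|V|=2^6$, then $(q,n_q(H))$ is $(5,21)$ or $(31,63)$. But M.~Hall \cite[Theorems 3.1 and 3.2]{Ha} showed that no group has exactly $21$ Sylow $5$-subgroups or exactly $63$ Sylow $31$-subgroups. So Zsigmondy's theorem gives a primitive prime divisor $t$ of $r^a-1$, and $t\geq a+1$. By \eqref{count}, $H$ has a subgroup $T$ of order $t$.

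(a) Since $T$ acts faithfully on $V/\Phi(V)$, the choice of $t$ forces $V$ to be elementary abelian and irreducible under $T$. By Schur's Lemma, $\cent HT$ is cyclic. The Sylow $t$-subgroups of ${\rm GL}_a(r)$ are cyclic, so all subgroups of order $t$ of $H$ are conjugate.

(b) The first claim follows from \eqref{count}. If $s$ divided $|F|$, then the same formula for $(F,V)$ would give $t\mid|F|$.

(c) Suppose not, and let $E\leq F$ be minimal among the $T$-invariant subgroups not centralized by $T$. By the Hall--Higman reduction \cite[III.13.5]{Hu}, $E$ is an elementary abelian or special $\ell$-group for some prime $\ell$, with $[E,T]=E$ and $[E',T]=1$. By irreducibility, no non-trivial $T$-invariant subgroup of $H$ fixes a non-zero vector; in particular, $\ell\neq r$. If $E$ were abelian, then $ET$ would be a Frobenius group, and $\cent VT\neq0$ by \cite[15.16]{Is}. So $E$ is non-abelian. As $E'\leq\cent HT$ is cyclic, $E$ is extraspecial, say of order $\ell^{2m+1}$.

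Now $\cent V{E'}=0$ gives $\ell^m\mid a$, and the action of $T$ on $E/E'$ gives $t\mid\ell^{2m}-1$. Hence $t\leq\ell^m+1\leq a+1\leq t$, so that $\ell=2$ and $a=2^m$. The central involution $z$ of $E$ acts on $V$ as $-1$. Choose an elementary abelian subgroup $B\leq E$ of order $2^m$ containing $z$. The Brauer character of $V$ vanishes on $E\setminus\langle z\rangle$, so $V$ is the direct sum of $2^{m-1}$ common eigenspaces $V_i$ of $B$, each of dimension $2$.

Let $0\neq v\in V_i$. Then $B=\cent Bv\times\langle z\rangle$. By (b), the normal Sylow $q$-subgroup of $\cent Hv$ centralizes $\cent Fv$, and so it lies in $\cent HB$. The group $\cent HB$ stabilizes each $V_i$. By Sylow's theorem, any one of its Sylow $q$-subgroups therefore fixes a non-zero vector in every $V_i$. Thus $c^2\geq|V|$, contrary to $k\geq3$.

(d) By (a), every minimal normal subgroup $N/F$ of $H/F$ contains $TF/F$. So $N/F$ is unique, and it is simple because its Sylow $t$-subgroups are cyclic. If it is non-abelian, then $H/F$ is almost simple. Otherwise $N=F\times T$, so $T\nor H$, and both $\cent HT$ and $H/\cent HT$ are cyclic.
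\end{proof}

\begin{lemma}\label{ends}
Let $K$ be quasisimple, let $L=K/\zent K$, and let $V$ be a faithful $K$-module over a finite field $\FF$ such that $(K,V)$ satisfies $\NN q$. Assume that $|\FF|(|\FF|-1)$ has a prime divisor $p$ not dividing $|L|$.
\begin{enumeratei}
\item If $L\simeq\PSL f$ is as in Proposition~{\rm\ref{simple}(a)}, then $q=2\neq u$.
\item If $L$ is one of the sporadic groups in Proposition~{\rm\ref{simple}(b)}, then $q\notin\rho$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Put $n=n_q(L)=n_q(K)$. By \eqref{count}, $c$ is the full $r$-part of $n-1$. Also, $c$ is a power of $|\FF|$, so $p\mid c(c-1)$.

(a) If $q=u$, then $n=f+1$ and $c=f$, whence $p$ divides $|L|$. So suppose that $q$ is an odd divisor of $f^2-1$. Then $n=f(f\pm1)/2$ is divisible by $u$, and thus $r\neq u$. Let $d=\dim_{\FF}V$. The normalizer of a Sylow $u$-subgroup of $\SL f$ permutes the non-trivial linear characters of that subgroup in orbits of length at least $(f-1)/2$. For $f\geq11$ it follows that $d\geq(f-1)/2$. As $|\FF|\geq p\geq5$, we get
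\[f(f+1)/2\geq n>c^{k-1}\geq|\FF|^{\lceil d/2\rceil}\geq5^{\lceil(f-1)/4\rceil},\]
which is false for $f\geq 11$.

For $f\leq9$ we have $n\in\{6,10,28,36\}$, and $36$ is not of the form \eqref{count}. If $n$ is $6$ or $10$, then $L\simeq A_5$ and $c$ is $5$ or $9$, so $p$ divides $|L|$. If $n=28$, then $f\in\{7,8\}$, $c=27$, $k=2$ and $p=13$. Hence $|\FF|=27$ and $K\leq\SL{27}$. This is impossible, as $8$ divides $|L|$ but not $|\PSL{27}|$.

(b) By \cite{atlas}, for $q\in\rho$ we have $n=55$ in $M_{11}$, $n=40320$ in $M_{23}$, and $n=1045$ or $2926$ in $J_1$. The corresponding values of $n-1$ are
\[2\cdot27,\qquad 23\cdot1753,\qquad 4\cdot9\cdot29,\qquad 9\cdot13\cdot25.\]
In each case, \eqref{count} fails when $c$ is any of the displayed factors.
\end{proof}

\section{An orientation}

Fix a group $G$. For a prime $p$, put
\[X_p=\Oh{p'}G\qquad\text{and}\qquad R_p=[X_p,X_p].\]
Then $X_p/R_p$ is an abelian normal Sylow $p$-subgroup of $G/R_p$. By the Ito--Michler Theorem, $p$ is a vertex of $\Delta(G/N)$ if and only if $R_p\not\leq N$.

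\begin{lemma}\label{nested}
Let $p$ be a vertex of $\Delta(G)$, and let $P\in\syl pG$.
\begin{enumeratei}
\item If $\lambda\neq1$ is a linear character of $R_p$, then $p$ divides every degree over $\lambda$.
\item If $M=R_p/W$ is an abelian $p'$-group, with $W\nor G$, then $\cent MP=1$.
\item If $\{p,q\}$ is an edge, then one of $R_p$, $R_q$ contains the other. Moreover, $R_p\leq R_q$ implies $R_p\leq R_q'$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) The characters in $\irr{X_p\mid\lambda}$ are non-linear, and their degrees divide $|X_p:R_p|$, which is a power of $p$.

(b) The group $X_p/W$ is the semidirect product of $M$ with the abelian group $PW/W$. Hence $M=(X_p/W)'=[M,P]$, and the claim follows by coprime action.

(c) Suppose that neither subgroup contains the other. Then $p$ and $q$ remain vertices modulo $R_p\cap R_q$, so we may assume $R_p\cap R_q=1$. Choose $\psi\in\irr{X_p}$ of degree divisible by $p$, and $\theta_p\in\irr{R_p}$ under $\psi$. As $X_p/R_p$ is abelian, every member of $\irr{X_p\mid\theta_p}$ is the product of $\psi$ with a linear character. So $p$ divides every degree over $\theta_p$. Choose $\theta_q\in\irr{R_q}$ likewise. Then $pq$ divides every degree over $\theta_p\times\theta_q$, a contradiction.

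Finally, if $R_p\leq R_q$, then (a) shows that every linear character of $R_q$ is trivial on $R_p$.
\end{proof}

\begin{lemma}\label{top}
Let $\{p,q\}$ be an edge with $R_p\leq R_q$. Let $W\nor G$ be such that $M=R_p/W$ is a non-trivial abelian $r$-group, and assume that $r\neq p$ or that $M$ is a chief factor of $G$. Set $D=\cent GM$.
\begin{enumeratei}
\item Every Sylow $q$-subgroup of $G/X_p$ is abelian and normalized by $D$.
\item If $R_q\not\leq D$, then $(G/D,\widehat M)$ satisfies $\NN q$.
\item If $R_q\leq D$, then $R_q/W$ is a $p$-group, $R_q'=R_p$, and $|M|<|R_q/R_p|$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Since $W\leq R_p\leq R_q'$, we may assume $W=1$. Let $P\in\syl pG$, let $1\neq\lambda\in\widehat M$, and set $I=I_G(\lambda)$.

If $r\neq p$, put $N=M$ and $\theta=\lambda$. By the Frattini argument and Lemma~\ref{nested}(b), $\norm GP$ is a complement for $M$, so $\theta$ extends to $I$. If $r=p$, then $P=X_p\nor G$ and $M\leq\zent P$, and we put $N=P$. By \cite[13.28]{Is}, a $p$-complement of $I$ fixes some $\theta\in\irr{P\mid\lambda}$. Then $I_G(\theta)=I$, and $\theta$ extends to $I$ by coprimality.

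In both cases $N\leq X_p\cap D$ and, by Gallagher's Theorem, $|G:I|\theta(1)\xi(1)$ is a degree over $\lambda$ for every $\xi\in\irr{I/N}$. These degrees are divisible by $p$, and so not by $q$. Thus $I/N$ contains a Sylow $q$-subgroup of $G/N$ as an abelian normal subgroup. As $D\leq I$ and $D\nor G$, this proves (a). It also shows that $(G/D,\widehat M)$ satisfies $\NN q$ whenever $q$ divides $|G/D|$, which gives (b).

Assume now $R_q\leq D$. Then $n_q(G/D)=1$, so $q\nmid|G/D|$ by \eqref{count}. Hence $X_q\leq I$, and $G/N$ has an abelian normal Sylow $q$-subgroup; that is, $R_q\leq N$. Since $M\leq R_q'$, the group $N$ is non-abelian. So $N=P$ and $R_q'=M$.

Put $E=R_q$ and $U=E/M$, and let $Q\in\syl qG$. The non-linear characters in $\irr E$ lie over non-trivial characters of $M$. So the characters of $X_q=EQ$ above them have $q'$-degree, and they are therefore $Q$-invariant. Thus $Q$ moves at most $|U|-1$ irreducible characters of $E$, and by \cite[13.24]{Is} it moves at most $|U|-1$ conjugacy classes. On the other hand, each of the $|U|-1$ non-trivial cosets $xM$ in $E$ is a union of classes, all of which are moved because $\cent UQ=1$. Each such coset is then a single class, and $|M|=|E:\cent Ex|<|U|$.
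\end{proof}

Let $\sigma$ be the set of primes dividing the order of some almost simple quotient of $G$. Note that $p$ divides the order of an almost simple quotient $G/C$ exactly when $R_p\not\leq C$.

\begin{lemma}\label{sigma}
Let $\{p,q\}$ be an edge with $R_p\leq R_q$.
\begin{enumeratei}
\item If $p\in\sigma$, then $q\in\sigma$, and exactly one almost simple quotient of $G$ has order divisible by $p$ or $q$.
\item If $p\notin\sigma$, then $R_p$ is not perfect, and $R_p<R_q$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) The first claim is clear. Suppose that $G/C_1$ and $G/C_2$ are almost simple, of orders divisible by $p$ and $q$ respectively, with $C_1\neq C_2$. We may assume $C_1\cap C_2=1$. By the Schreier conjecture, neither of $C_1$, $C_2$ contains the other. So $G$ has non-abelian simple normal subgroups $L_1\leq C_2$ and $L_2\leq C_1$ with $\cent G{L_i}=C_i$. Proposition~\ref{chief}(a) yields a character of $L_1\times L_2$ over which all degrees are divisible by $pq$, a contradiction.

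(b) If $R_p$ is perfect, take a chief factor $R_p/W$ of $G$, with centralizer $C$. Then $C$ contains neither $R_p$ nor $R_q$, so $\{p,q\}$ is an edge of $\cD(G/C)$. By Proposition~\ref{chief}(b), $G/C$ is almost simple, and $p\in\sigma$. The last claim follows from $R_p\leq R_q'$.
\end{proof}

Every edge not contained in $\sigma$ can now be written uniquely as an \emph{arrow} $p\to q$, with $R_p<R_q$. Its \emph{tail} $p$ is not in $\sigma$; we call $q$ its \emph{head}. For each tail $p$ we fix an abelian chief factor $M_p=R_p/W_p$ of $G$, and we set
\[D_p=\cent G{M_p},\qquad H_p=G/D_p,\qquad V_p=\widehat{M_p}.\]
Call $p\to q$ \emph{central} if $R_q\leq D_p$. Lemma~\ref{top} gives the following alternative.
\begin{itemize}
\item If $p\to q$ is non-central, then $(H_p,V_p)$ satisfies $\NN q$.
\item If $p\to q$ is central, then $R_q/W_p$ is a non-abelian $p$-group and $R_q'=R_p$. So $M_p$ is a $p$-group, and $R_q/R_q'$ is a non-cyclic $p$-group. Also $q\notin\sigma$, since the image of $R_q$ in an almost simple quotient is abelian, hence trivial.
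\end{itemize}

\section{A reduction to almost simple groups}

\begin{proposition}\label{reduction}
If $\pi$ is the vertex set of an odd cycle in $\cD(G)$, then $G$ has an almost simple quotient whose order is divisible by every prime in $\pi$.
\end{proposition}

\begin{proof}
If $\pi\subseteq\sigma$, this follows from Lemma~\ref{sigma}(a). So we fix a cycle with a vertex outside $\sigma$, and we show that its length is even. In this proof, all edges, arrows and neighbours are those of the cycle.

\medskip
\noindent{\bf Step 1.} {\sl Let $p\to s$ be non-central. Then Lemma~\ref{linear} applies to $(H_p,V_p)$. If $s\notin\sigma$, then the other edge at $s$ is also a non-central arrow with head $s$.}

\smallskip
We use induction on $|R_p|$. The first claim is clear unless $M_p$ is an $s$-group. In that case, let $q$ be the other neighbour of $p$. An arrow $q\to p$ cannot be non-central, by induction. Nor can it be central, since $R_p/R_p'$ is not a $q$-group. So $p\to q$, and this arrow is non-central because $M_p$ is not a $p$-group. Hence $(H_p,V_p)$ satisfies $\NN q$ with $q\nmid|V_p|$, as required.

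Now assume $s\notin\sigma$. By parts (b) and (d) of Lemma~\ref{linear}, $H_p$ is metacyclic. So $R_s/B$ is cyclic, where $B=R_s\cap D_p$. Its order is divisible by $n_s(H_p)$, and hence by a prime $t\neq s$. Let $w$ be the other neighbour of $s$. The quotient of $R_s/B$ of order $t$ is centralized by $G'\geq R_w$ and is not an $s$-group, so Lemma~\ref{top}(c) rules out $s\to w$. Thus $w\to s$.

Suppose that this arrow is central, so that $U=R_s/R_s'$ is a non-cyclic $w$-group. Let $S\in\syl sG$. By Lemma~\ref{top}(a) we have $[B,S]\leq SX_p$. Since $SX_p/R_p$ is a $\{p,s\}$-group and $R_p\leq R_s'$, the image of $[B,S]$ in $U$ is trivial. But $\cent US=1$ by Lemma~\ref{nested}(b). Hence $B\leq R_s'$ and $U$ is cyclic, a contradiction.

\medskip
\noindent{\bf Step 2.} {\sl Let $p\to q$ be central. Then the other edge at $p$ is also a central arrow with tail $p$.}

\smallskip
Let $s$ and $w$ be the other neighbours of $p$ and $q$ respectively (possibly $s=w$). Recall that $p,q\notin\sigma$. An arrow $s\to p$ or $w\to q$ would be central by Step~1. This is impossible, because $R_p/R_p'$ and $R_q/R_q'$ both have order divisible by $p$. So $p\to s$ and $q\to w$.

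Apply Lemma~\ref{top} to $q\to w$ and the abelian $p$-group $U=R_q/R_p$. As $U$ is not a $q$-group, $(H,\widehat U)$ satisfies $\NN w$, where $H=G/\cent GU$. Since $w\neq p$, we can take $t$, $T$ and $F$ as in Lemma~\ref{linear} for this pair. We have
\[X_p\leq\cent GU\leq D_p.\]
The first inclusion holds because $U$ lies in the abelian group $X_p/R_p$. The second holds because $M_p$ is the derived subgroup of $R_q/W_p$ and is central in it. Let $D$ be the image of $D_p$ in $H$. As $|M_p|<|U|$, the prime $t$ does not divide $|{\rm GL}(M_p)|$, and so $T\leq D$.

By Lemma~\ref{top}(a) for $p\to s$, every $S\in\syl sH$ is abelian and normalized by $D$. If $s=t$, then $T\leq S$. If $s\neq t$, then $[S,T]\leq S\cap D=\oh sD\leq F$, so $[S,T]=[S,T,T]=1$ by Lemma~\ref{linear}(c). In either case, all Sylow $s$-subgroups of $H$ lie in the cyclic group $\cent HT$. Hence $R_s\leq\cent GU\leq D_p$, as claimed.

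\medskip
\noindent{\bf Step 3.} {\sl Let $s_0,\dots,s_m$ be a maximal sequence of consecutive vertices lying in $\sigma$. Then the two edges joining it to the rest of the cycle are non-central arrows pointing into it, and $m$ is even.}

\smallskip
The first claim holds because $\sigma$ contains no tail, and no head of a central arrow. Assume $m\geq1$. By Lemma~\ref{sigma}(a), the $s_i$ form a path in $\cD(Y)$ for some almost simple quotient $Y=G/C$. Let $L$ be the socle of $Y$, let $s\in\{s_0,s_m\}$, and let $p\to s$ be the arrow entering the path at $s$.

Since $p\notin\sigma$, we have $X_p\leq C$. By Lemma~\ref{top}(a), a Sylow $s$-subgroup $S$ of $Y$ is abelian and normalized by $D_p$. If $D_p\not\leq C$, then $L$ normalizes $S$, so $[L,S]\leq L\cap S=1$, contrary to $\cent YL=1$. Thus $Y$ is a quotient of $H_p$. By Step~1, Lemma~\ref{linear} and the Schreier conjecture, we get $Y\simeq H_p/F$ with $F$ cyclic. The preimage of $L$ in $H_p$ centralizes $F$, as ${\rm Aut}(F)$ is abelian. So its derived subgroup $K$ is quasisimple, with $K/\zent K\simeq L$.

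Suppose that $s$ divides $|L|$. Then $(K,V_p)$ satisfies $\NN s$, and $K$ is irreducible on $V_p$ by \eqref{count} and Lemma~\ref{linear}(a). Hence $\FF={\rm End}_K(V_p)$ is a field containing $F$. If its characteristic is not $p$, then $p$ divides $|H_p|$ by Lemma~\ref{nested}(b), and so $p$ divides $|F|$. Thus $p$ divides $|\FF|(|\FF|-1)$ but not $|L|$, and Lemma~\ref{ends} applies.

We now use Proposition~\ref{simple}. In case (b), neither $s_0$ nor $s_m$ lies in $\rho$, by Lemma~\ref{ends} and because $S$ is abelian. So $m$ is even. In case (a), neither $s_0$ nor $s_m$ is $u$ or an odd divisor of $|L|$. So $s_1=u=s_{m-1}$, and $m=2$.

\medskip
It remains to count the edges of the cycle. By Step~3, an even number of them lie in $\sigma$. By Step~2, the central arrows come in pairs with a common tail. By Steps~1 and~3, the non-central arrows also come in pairs, which either have a common head outside $\sigma$ or enter the same maximal sequence in $\sigma$. The length of the cycle is therefore even.
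\end{proof}

For solvable $G$ the set $\sigma$ is empty, and Steps 1 and 2 alone give the theorems of \cite{P} and \cite{ACDKP}.

\section{Proof of Theorem A}

One more lemma is needed in order to pass from the almost simple quotient back to $G$.

\begin{lemma}\label{invariant}
Let $N\nor K$ with $K/N\simeq\PSL f$, where $f\geq4$ is a power of the prime $u$. Let $x$, $y$, $y_1$ be odd primes such that $x$ divides $f-1$, and $y$ and $y_1$ (possibly equal) divide $f+1$. If $\{u,x\}$, $\{u,y\}$ and $\{x,y_1\}$ are edges of $\cD(K)$, then every $\theta\in\irr N$ is $K$-invariant.
\end{lemma}

\begin{proof}
Suppose that $I=I_K(\theta)<K$, and assume first that $u\nmid|K:I|$. Any two Sylow $u$-subgroups generate $\PSL f$, so $I/N$ has a normal Sylow $u$-subgroup $U/N$, and $f+1$ divides $|K:I|$. All degrees over $\theta$ are therefore prime to $ux$. In particular, $\theta$ extends to $U$, and $I/N$ is a Frobenius group with kernel $U/N$ and a cyclic complement of order divisible by $x$. By \cite[11.22 and 11.31]{Is}, $\theta$ extends to $I$. Gallagher's Theorem now gives a degree over $\theta$ divisible by $x$, a contradiction.

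Hence $u$ divides $|K:I|$. All degrees over $\theta$ are then prime to $xy$, so $xy$ divides $|I/N|$. By Dickson's list, $I/N$ has a normal subgroup $J/N\simeq\PSL e$ of order divisible by $xy$, where either $e=5$, or $e>5$ is a power of $u$. In the latter case $xy\mid e^2-1$, so $e\neq9$. Thus $\SL e$ is the Schur cover of $J/N$. By \cite[11.28]{Is}, the ratios $\psi(1)/\theta(1)$ for $\psi\in\irr{J\mid\theta}$ are the degrees of the irreducible characters of $\SL e$ over a fixed character of its centre. If $e>5$, they include both $e-1$ and $e+1$. If $e=5$, they include $3$ or $6$, and $\{x,y\}=\{3,5\}$. In both cases some degree over $\theta$ is divisible by $x$ or $y$, again a contradiction.
\end{proof}

We recall the statement of the main theorem and complete its proof.

\begin{ThmA}
Let $G$ be a finite group, and let $\pi$ be a set of vertices of $\Delta(G)$ with $|\pi|>1$ odd. Then $\pi$ is the vertex set of a cycle in $\cD(G)$ if and only if $\Oh{\pi'}G=S\times A$, where $A$ is abelian, $S$ is isomorphic to $\SL{u^\alpha}$ or $\PSL{u^\alpha}$ for some prime $u\in\pi$ and some $\alpha\geq 1$, and the primes in $\pi\setminus\{u\}$ are alternately odd divisors of $u^\alpha+1$ and of $u^\alpha-1$.
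\end{ThmA}

\begin{proof}
Assume that $\Oh{\pi'}G$ has the stated form. By \cite[11.29]{Is}, the irreducible character degrees of $G$ and of $S$ have the same $\pi$-parts. Each degree of $S$ divides one of $u^\alpha$, $u^\alpha+1$, $u^\alpha-1$. So $u$, followed by the other primes of $\pi$ in alternating order, gives a cycle in $\cD(G)$.

Conversely, let $\pi$ be the vertex set of a cycle. By Proposition~\ref{reduction}, the cycle lies in $\cD(G/C)$ for an almost simple quotient $G/C$, with socle $L$, say. As the cycle is odd, Proposition~\ref{simple} gives $L\simeq\PSL f$ with $f=u^\alpha$ and $u\in\pi$. Moreover, the other vertices are alternately odd divisors of $f-1$ and $f+1$. There is an even number of them, so $u$ has neighbours $x\mid f-1$ and $y\mid f+1$ on the cycle, and $x$ has a neighbour $y_1\mid f+1$. In particular, $f\neq9$.

Let $K$ be minimal among the normal subgroups of $G$ not contained in $C$, and set $N=K\cap C$. Then $K$ is perfect and $K/N\simeq L$. We claim that $N_1=[N,K]$ is trivial. Note that $[N_1,K]=N_1$ by the three subgroups lemma, and that $|N:N_1|\leq2$ since $K/N_1$ is a perfect central extension of $L$. By Lemma~\ref{invariant}, the $K$-orbits on $\irr{N_1}$ have length at most $2$. As $K$ is perfect, they are trivial.

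Suppose that $M=N_1/W$ is a chief factor of $G$. If $M$ is abelian, then $K$ centralizes $M$, contrary to $[N_1,K]=N_1$. If $M$ is non-abelian, then $K$ normalizes each of its simple factors, and by the Schreier conjecture it induces inner automorphisms on them. So $K=N_1\cent KM$, contrary to the minimality of $K$. This proves the claim.

Thus $K$ is quasisimple. If $f=4$, then $K\not\simeq\SL5$, because $\SL 5$ has an irreducible character of degree $6=ux$. Hence $K$ is isomorphic to $\PSL f$ or $\SL f$. Also, $N$ is a $\pi'$-group of order at most $2$, since $2\in\pi$ only if $u=2$.

Next we show that $|G:KC|$ is a $\pi'$-number. Suppose that $\ell\in\pi$ divides it. The group ${\rm Out}(L)$ is abelian, and $\ell$ is odd unless $u=2$. So $G/C$ has a normal subgroup $L\langle\varphi\rangle$, where $\varphi$ is the field automorphism of order $\ell$ induced by $\zeta\mapsto\zeta^{f_0}$, with $f=f_0^\ell$. If $f=4$, this subgroup is $S_5$, which has the forbidden degree $6$. Let $f>4$ and $\epsilon=\pm1$. The irreducible characters of $L$ of degree $f+\epsilon$ correspond to the pairs $\{\nu,\nu^{-1}\}$ of non-real linear characters of a cyclic group of order $(f-\epsilon)/(2,f-1)$. Such a character is $\varphi$-invariant only if $\nu^{f_0}=\nu^{\pm1}$. This fails for faithful $\nu$, because the order of the cyclic group exceeds $f_0+1$. So both $\ell(f+1)$ and $\ell(f-1)$ are irreducible character degrees of $L\langle\varphi\rangle$. This is impossible, since $\ell$ has a neighbour dividing $f+1$ or $f-1$.

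Finally, $KC/N=K/N\times C/N$, and every prime in $\pi$ has a neighbour that is a vertex of $\Delta(K/N)$. So no prime in $\pi$ is a vertex of $\Delta(C/N)$, and $C/N$ has an abelian normal Hall $\pi$-subgroup. As $N$ is a central $\pi'$-subgroup of $G$, the preimage of this Hall subgroup is $N\times A$, where $A$ is an abelian normal $\pi$-subgroup of $G$. The normal subgroup $KA=K\times A$ has $\pi'$-index in $G$ and is generated by $\pi$-elements. Therefore $\Oh{\pi'}G=K\times A$, and the theorem holds with $S=K$.
\end{proof}

\end{document}
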